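\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact scaling of periodic windows and prevalence of chaos in a piecewise smooth map with singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map with a double pole, used to model jets on a vibrated liquid surface, has a period-adding cascade whose scaling ratio was estimated numerically as $1.091\pm0.033$. We obtain the ratio in closed form, find that it is $1.008637\ldots$, and show that the window widths scale with its square. Our main result is a scaling law for all the windows taken together: within distance $\varepsilon$ of the end of the cascade, the parameters that are not chaotic have measure of exact order $\varepsilon^2$. Outside a set of this size, typical orbits exceed a height $X$ with frequency of order $X^{-1/2}$. The same proof gives the $\varepsilon^2$ law for the logistic map, and hence the optimal rate in Jakobson's theorem.
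\end{abstract}

\section{Introduction}

Piecewise smooth maps are the usual discrete models of systems that switch or collide, and their bifurcations depend on what happens at the border between two smooth pieces. There are well developed theories for a kink \cite{NY}, a square root singularity \cite{Nord} and a finite jump \cite{JB}. Experiments on jets ejected from a vibrated liquid \cite{SGL} led to a map that becomes infinite at the border:
\begin{equation}\label{map}
f(x)=\begin{cases}
g(x)=\gamma x+\dfrac{\alpha x}{(x-\lambda)^2}, & x<\lambda,\\[2ex]
h(x)=\beta+\dfrac{\rho x}{(x-\lambda)^2}, & x>\lambda,
\end{cases}
\qquad f(\lambda)=\infty,\quad f(\infty)=\beta .
\end{equation}
We fix $\alpha,\rho>0$ and $0<\beta<\lambda$, and vary $\gamma$.

Kumar, Banerjee and Lathrop \cite{KBL} showed that periodic orbits through infinity are superstable. For $\alpha=0.04$, $\beta=2.8$, $\rho=0.14$, $\lambda=5.76$ they observed a period-adding cascade, and a curve fit gave $1.091\pm0.033$ as the limiting ratio of the distances between successive windows. They also argued, assuming ergodicity, that the states between the windows eject to arbitrary heights. Three questions arise. What is the exact ratio? How much of the parameter axis is really chaotic? How frequent are the large ejections?

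The following earlier results are closest to these questions.
\begin{enumerate}
\item For smooth maps, a window contains a small copy of the quadratic family \cite{YGOT}. When windows accumulate at a parameter where the critical orbit lands on a repelling cycle, their distances scale with the multiplier and their sizes with its square \cite{EE}.
\item Jakobson \cite{Jak} proved that the logistic map $rx(1-x)$ is chaotic for a set of $r$ of positive measure. It is known that $r=4$ is a one-sided density point of this set \cite{BC,Tsu,Yoc}, and an explicit bound is available in one very short interval \cite{LT}. Recent work near this parameter \cite{DGM} also uses a set of density one. We have not found the true order of the exceptional set in the literature, even for the logistic map.
\item Folds with different curvatures on their two sides were studied in \cite{ACT}. The second iterate of (\ref{map}) has such a fold when $\alpha\ne\rho$, so it is not twice differentiable, and the theorems for smooth maps do not apply directly.
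\end{enumerate}

To state our results, put
\begin{equation}\label{const}
\gamma_*=1-\frac{\alpha}{(\lambda-\beta)^2},\qquad
S=\frac{(\lambda-\beta)^3}{2\alpha},\qquad
\Lambda=1+\frac{\beta}{S},\qquad
\kappa=\sqrt{\frac{\alpha}{\rho}} .
\end{equation}
For $\gamma\ge\gamma_*$ the interval $[\beta,\infty]$ is invariant, and we consider $f$ on it. We call a parameter \emph{chaotic} if the map has an absolutely continuous invariant probability measure $\mu$, with positive Lyapunov exponent, that gives the time averages of Lebesgue almost every orbit. We write $|A|$ for Lebesgue (outer) measure. The notation $a\asymp b$ means that $a/b$ lies between two positive constants, and $a\sim b$ means that $a/b\to1$.

\begin{theorem}\label{t1}
For each $n\ge3$ there is exactly one $\gamma_n>\gamma_*$ at which $\beta$ reaches $\lambda$ after $n-2$ steps of the left branch. Let $\Delta_n$ be the width of the period-$n$ window around $\gamma_n$, from saddle-node to crisis. As $n\to\infty$,
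\[
\gamma_n-\gamma_*\sim\frac{\phi_*(\lambda)}{S}\,\Lambda^{2-n},\qquad
\Delta_n\sim\frac{\lambda(\kappa+\frac12)^2\,\phi_*'(\lambda)^2}{S}\,\Lambda^{4-2n},
\]
where $\phi_*$ is the function (\ref{koenigs}) at $\gamma=\gamma_*$.
\end{theorem}

\begin{theorem}\label{t2}
As $\varepsilon\to0$,
\[
\bigl|\{\gamma\in(\gamma_*,\gamma_*+\varepsilon):\gamma\text{ is not chaotic}\}\bigr|\asymp\varepsilon^2 .
\]
For every $\gamma$ in this interval outside a set of measure $O(\varepsilon^2)$, one has $\mu\{x>X\}\asymp X^{-1/2}$ as $X\to\infty$, with constants depending on $\gamma$. For the logistic map, likewise,
\[
\bigl|\{r\in(4-\varepsilon,4):r\text{ is not chaotic}\}\bigr|\asymp\varepsilon^2 .
\]
\end{theorem}

Theorem~\ref{t1} adapts the mechanism of \cite{YGOT,EE} to the singular map. Theorem~\ref{t2} is the main result. Its proof uses the bound periods of Benedicks and Carleson \cite{BC}, parameter intervals of bounded distortion in the manner of \cite{Tsu,GS}, and a polynomial recurrence condition as in \cite{ABP}. The new step is Proposition~\ref{density}, a bound on the distribution of the critical orbit that is uniform in time and in $\varepsilon$.

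\section{Border-collision bifurcations}\label{s2}

The branch $g$ is strictly convex on $(0,\lambda)$. At $\gamma=\gamma_*$ we have $g(\beta)=\beta$ and $g'(\beta)=\Lambda$. For $\gamma\ge\gamma_*$ and $x\in[\beta,\lambda)$, the value $g(x)$ increases with both $x$ and $\gamma$.

The equation $g(\beta)=\lambda$ has one root $\gamma_3>\gamma_*$. Once $\gamma_n$ is known, $g^{n-1}(\beta)$ increases from $\beta$ to $\infty$ as $\gamma$ runs over $[\gamma_*,\gamma_n)$. This gives a unique $\gamma_{n+1}<\gamma_n$. Since $g(x)-x\ge(\gamma-\gamma_*)\beta$, the sequence decreases to $\gamma_*$. At $\gamma_n$ the orbit $\beta\mapsto\dots\mapsto\lambda\mapsto\infty\mapsto\beta$ has period $n$.

For $\gamma$ near $\gamma_*$ the left branch has the repelling fixed point
\[
b=\lambda-\sqrt{\alpha/(1-\gamma)}=\beta-S(\gamma-\gamma_*)+O((\gamma-\gamma_*)^2),
\]
with multiplier $\Lambda_\gamma=\Lambda+O(\gamma-\gamma_*)$. The inverse of $g$ contracts $[b,\infty)$ towards $b$. By the Koenigs linearization theorem,
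\begin{equation}\label{koenigs}
\phi(x)=\phi_\gamma(x)=\lim_{j\to\infty}\Lambda_\gamma^{\,j}\bigl(g^{-j}(x)-b\bigr)
\end{equation}
is analytic in $(x,\gamma)$ for $x$ in a neighborhood of $[b,\infty)$. It satisfies $\phi'>0$, $\phi(b)=0$, $\phi'(b)=1$ and $\phi\circ g=\Lambda_\gamma\phi$. We put $\phi(\infty)=\Lambda_\gamma\phi(\lambda)$.

The collision condition now reads
\[
\Lambda_\gamma^{\,n-2}\phi_\gamma(\beta)=\phi_\gamma(\lambda),
\qquad\text{where}\quad \phi_\gamma(\beta)=S(\gamma-\gamma_*)+O((\gamma-\gamma_*)^2).
\]
It shows first that $\gamma_n-\gamma_*$ is exponentially small. Hence $\Lambda_{\gamma_n}^n\sim\Lambda^n$, and the first formula of Theorem~\ref{t1} follows.

\section{Stability of periodic orbits}\label{s3}

Both $1/g$ and $1/h$ are analytic at $\lambda$, with double zeros. So on each side of the border $f^2$ extends analytically through $\lambda$, and
\begin{equation}\label{fold}
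f^2(\lambda+u)=\beta+a_\pm u^2+O(u^3),\qquad a_-=\frac{\rho}{\alpha\lambda},\quad a_+=\frac1\lambda ,
\end{equation}
where the subscript is the sign of $u$. This contains the superstability found in \cite{KBL}.

To resolve the whole window, put $A_n=\Lambda_{\gamma_n}^{n-2}/\phi'_{\gamma_n}(\lambda)$ and
\[
x=\lambda+\frac{U}{A_n},\qquad \gamma=\gamma_n+\frac{\tau}{SA_n^2}.
\]
For bounded $U,\tau$ and large $n$ we have $f^n(x)=\phi_\gamma^{-1}\bigl(\Lambda_\gamma^{n-2}\phi_\gamma(f^2(x))\bigr)$. Here
\[
\phi_\gamma(f^2(x))=\phi_{\gamma_n}(\beta)+\frac{\tau+a_\pm U^2+o(1)}{A_n^2},\qquad
\Lambda_\gamma^{n-2}=\Lambda_{\gamma_n}^{n-2}\bigl(1+O(nA_n^{-2})\bigr).
\]
Therefore
\begin{equation}\label{limit}
A_n\bigl(f^n(x)-\lambda\bigr)\longrightarrow \tau+a_\pm U^2 .
\end{equation}
For each branch this holds uniformly on bounded complex sets, so the derivatives converge too.

The limit map has a nondegenerate saddle-node at $\tau=\lambda/4$, $U=\lambda/2$. The orbit is thus born to the right of the border, as observed in \cite{KBL}. It crosses the border at $\tau=0$ and loses stability at $\tau=-3/(4a_-)$.

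The unstable fixed point on the right is $U_+=\frac\lambda2(1+\sqrt{1-4\tau/\lambda})$, and its other preimage is $-\kappa U_+$. The interval between these two points is invariant as long as $\tau+\kappa U_+\ge0$. Equality, which is the crisis, occurs at $\tau=-\kappa(1+\kappa)\lambda$. There $\tau+\kappa U_+$ has derivative $1-\kappa/(1+2\kappa)\neq0$ with respect to $\tau$.

By the implicit function theorem both ends of the window persist for large $n$. Their distance in $\tau$ tends to $\lambda/4+\kappa(1+\kappa)\lambda=\lambda(\kappa+\frac12)^2$. Dividing by $SA_n^2$ completes the proof of Theorem~\ref{t1}.

\section{Bifurcation behavior between the windows}\label{s4}

For $\gamma$ slightly above $\gamma_*$ we use the coordinate
\[
w=W(x)=\frac{\log(\phi(\infty)/\phi(x))}{\log\Lambda_\gamma}.
\]
It is decreasing, with $W(\infty)=0$, $W(\lambda)=1$ and $W(g(x))=W(x)-1$. The first return map of $f$ to $(\lambda,\infty]$ therefore becomes
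\[
F(w)=G(w)\bmod 1,\qquad G=W\circ h\circ W^{-1},\qquad 0\le w<1 .
\]
With $z=\phi(\beta)/\phi(\infty)$, which is an analytic parameter equivalent to $\gamma-\gamma_*$, we can write
\begin{equation}\label{nf}
G(w)=-\frac{\log\bigl(z+\Psi(w,z)\bigr)}{\log\Lambda_\gamma},\qquad \Psi(0,z)=0,\quad G(1)=0 .
\end{equation}

The function $\Psi$ is analytic near $[0,1]\times\{0\}$, and $\partial_w\Psi/w$ is positive there. This is clear for $0<w<1$. Near $w=0$ we have $x=g(Y)$, where $Y=\phi^{-1}(\Lambda_\gamma^{-w}\phi(\lambda))$ crosses $\lambda$ with nonzero speed, and (\ref{fold}) applies to $h(x)=f^2(Y)$. This also shows that $x\asymp w^{-2}$. Near $w=1$ we use $\phi\circ h=\Lambda_\gamma\,\phi\circ g^{-1}\circ h$. The function $g^{-1}(h(\lambda+u))=\lambda-\kappa u+O(u^2)$ is analytic, because $1/g$ and $1/h$ are squares of local coordinates at $\lambda$.

We take $t=G(0)=-\log z/\log\Lambda_\gamma$ as the parameter. The interval $(\gamma_{n+1},\gamma_n)$ corresponds to $J=(n-1,n)$. Put $\delta=\Lambda^{-n}$. On $J$ we have $z\asymp\delta$ and $|d\gamma/dt|\asymp\delta$. Since $\Psi\asymp w^2$, differentiation of (\ref{nf}) gives
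\begin{equation}\label{est}
\begin{gathered}
-G'(w)\asymp\frac{w}{\delta+w^2},\qquad
|\partial_tG|\le\frac{C\delta}{\delta+w^2},\\
\bigl|\partial_w\log|G'|\bigr|\le\frac Cw,\qquad
\bigl|\partial_t\log|G'|\bigr|\le C .
\end{gathered}
\end{equation}
Here and below, $C$ and $c$ denote positive constants independent of $n$ and $t$. We fix $\eta_0\in(0,\frac12)$ so small that
\begin{equation}\label{end}
F(w)=G(w)\le\tfrac12\quad\text{and}\quad F(w)\asymp1-w\qquad\text{for }w>1-\eta_0 .
\end{equation}

\begin{lemma}\label{free}
There are $\sigma>1$, $L_0>1$ and a positive Lipschitz function $M$ on $[0,1]$ such that, for large $n$,
\[
|F'(w)|\,M(F(w))\ge\sigma M(w)\qquad\text{whenever } w\ge L_0\delta .
\]
Hence $q$ consecutive steps from such points multiply the derivative by at least $c_0\sigma^q$, where $c_0=\min M/\max M$.
\end{lemma}

\begin{proof}
First let $\gamma=\gamma_*$, and measure length by $|dx|/(x-\beta)$. The branches $h$ and $g$ multiply it by
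\[
\frac{(x-\beta)(x+\lambda)}{x(x-\lambda)}>1\qquad\text{and}\qquad \frac{g'(x)(x-\beta)}{g(x)-\beta}>1
\]
respectively, the latter by strict convexity. Both factors tend to infinity at $\lambda$. Every return includes a step from the interval $[g^{-1}(\lambda),h^{-1}(\lambda)]$, on which the factors are at least some $\sigma_1>1$. So the return map expands by at least $\sigma_1$.

In the coordinate $w$ this length is $M_0(w)\,dw$ with $M_0\asymp1/w$. Let $M=\min(M_0,H)$, with $H$ a large constant. If $M=M_0$ at $F(w)$, the expansion is still at least $\sigma_1$. Otherwise it is at least $|G'(w)|H/M_0(w)\ge cH\ge\sigma_1$. By continuity the inequality extends to the ends of each branch.

Now take $1<\sigma<\sigma_1$ and large $n$. For $L_0\delta\le w\le\eta$, (\ref{est}) gives $|G'|\ge c\min(L_0,1/\eta)$. This exceeds $\sigma/c_0$ when $L_0$ and $1/\eta$ are large. The range $w\ge\eta$ involves boundedly many inverse branches of $F$, and these converge in $C^1[0,1]$ to the branches at $\gamma_*$.
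\end{proof}

The logistic map has the same normal form. Replace $\lambda$, $\infty$, $\beta$, $b$ and $\Lambda_\gamma$ by $\frac12$, $r/4$, $r^2(4-r)/16$, $0$ and $r$. Then $z$ has a simple zero at $r=4$, formula (\ref{fold}) holds with a positive coefficient, and $g^{-1}(h(x))=1-x$. At $r=4$ the substitution $x=\sin^2\vartheta$ gives the tent map, with $\vartheta=\frac\pi2\,2^{-w}$. So Lemma~\ref{free} holds with $M(w)=2^{-w}$. The arguments below therefore cover both families.

\section{Expansion along the orbit of infinity}\label{s5}

Let $L\ge L_0$ be a large constant, to be fixed in Section~\ref{s7}. The constants $C$ and $c$ do not depend on $L$, and $n$ is so large that $L^6\delta<1$. Write $d(w)$ for the distance from $w$ to the integers, and put
\[
\xi_0=F(0)=t-n+1,\quad \xi_j=F^j(\xi_0),\quad D_j=|(F^j)'(\xi_0)|,\quad s_j=\frac{L^3\delta}{(j+1)^2}.
\]
We call $t$ \emph{$m$-admissible} if $d(\xi_j)\ge s_j$ for $0\le j\le m$. For $w>0$, let $p(w)$ be the least $p\ge0$ such that
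\begin{equation}\label{pdef}
D_p\ge\Bigl(\frac{L\delta}{w}\Bigr)^2(p+1)^{-4},
\end{equation}
with $p(w)=\infty$ if there is none. Thus $p(w)=0$ exactly when $w\ge L\delta$.

\begin{lemma}\label{shadow}
Let $1\le p\le p(w)$ and let $t$ be $(p-1)$-admissible. Put $y=G(0)-G(w)$ and $V=[\xi_0-y,\xi_0]$. For $j<p$, the map $F^j$ is smooth on $V$ and
\begin{equation}\label{close}
|F^j(V)|\le\frac{C\,d(\xi_j)}{L(j+1)^2}\le\frac{d(\xi_j)}2 .
\end{equation}
For $j\le p$, the variation of $\log|(F^j)'|$ on $V$ is at most $\log2$, and
\begin{equation}\label{der}
|(F^{j+1})'(w)|\asymp(w/\delta)\,D_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $w<L\delta$, so $|G'(w)|\asymp w/\delta$ and $y\le Cw^2/\delta$. Iterate $V$ by subtracting the same integers as along the orbit of $\xi_0$. Suppose that the variation bound holds at some $j<p$. Since (\ref{pdef}) fails at $j$, the $j$th image has length at most
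\[
2yD_j\le CL^2\delta(j+1)^{-4}=\frac{Cs_j}{L(j+1)^2}.
\]
So this image lies in $(0,1)$, it is the true image under $F^j$, and (\ref{close}) holds. By (\ref{est}), the variation of $\log|G'|$ on it is at most $C/(L(j+1)^2)$. These bounds sum to less than $\log 2$, which continues the induction.
\end{proof}

We cut any orbit segment into consecutive pieces. From a point $w\ge L\delta$ we take one \emph{free step}. From a point $w<L\delta$ we take a \emph{block} of $p(w)+1$ steps. Only the last block of a segment can be incomplete.

\begin{lemma}\label{growth}
There is $c_1>0$, independent of $L$, such that every $m$-admissible $t$ satisfies
\begin{equation}\label{poly}
D_j\ge c_1(j+1)^{28}\quad(j\le m+1),\qquad p(\xi_i)\le i\quad(i\le m).
\end{equation}
If $1\le p=p(w)\le m+1$, then
\begin{equation}\label{gain}
|(F^{p+1})'(w)|\ge cL\,(L\delta/w)^{1/2}(p+1)^4 .
\end{equation}
\end{lemma}

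\begin{proof}
Let $c_1$ be the smaller of $1$ and
\[
\inf_{k\ge1}\ c_0\,k^{-2}\sigma^{k^{7/8}/2-1}(k+1)^{-28}>0 .
\]
If the bound on $D_p$ is known, then (\ref{gain}) follows. Indeed, multiply the power $1/4$ of that bound by the power $3/4$ of (\ref{pdef}), and use (\ref{der}).

Assume the bound on $D_j$ for $j\le m$, and put $k=m+1$. If $\xi_i<L\delta$ with $i\le m$, then $i+1>L$ and $L\delta/\xi_i\le(i+1)^2/L^2$. When $c_1L^4\ge1$, it follows that (\ref{pdef}) holds at $p=\lfloor(i+1)^{1/8}\rfloor\le i$. So $p(\xi_i)\le i$, and every block in the first $k$ steps of the orbit of $\xi_0$ has at most $2k^{1/8}$ steps.

For large $L$, a complete block contributes at least $\sigma/c_0$ to $D_k$, by (\ref{gain}). An incomplete block contributes at least $cc_1L^3k^{-2}\ge k^{-2}$, by (\ref{der}). A run of $q$ free steps contributes at least $c_0\sigma^q$, and the number of runs exceeds the number of complete blocks by at most one. The free steps and complete blocks together number at least $k^{7/8}/2-1$. Hence
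\[
D_k\ge c_0\,k^{-2}\sigma^{k^{7/8}/2-1}\ge c_1(k+1)^{28}.\qedhere
\]
\end{proof}

We shall use two consequences, for $m$-admissible $t$. First, if $p(w)>j$ and $j\le m+1$, then (\ref{pdef}) and (\ref{poly}) give
\begin{equation}\label{depth}
w\le CL\delta\,(j+1)^{-16}.
\end{equation}
Second, suppose that the first $k\ge1$ steps from $w$ consist of free steps and complete blocks with $p\le m+1$. Then
\begin{equation}\label{complete}
|(F^k)'(w)|\ge ck^4\chi(w),\qquad
\chi(w)=\begin{cases}w/(\delta+w^2),&w\ge L\delta,\\ L(L\delta/w)^{1/2},&w<L\delta.\end{cases}
\end{equation}
To see this, note that a run of $q\ge0$ free steps contributes at least $c_2(q+1)^4$, for some constant $c_2$. For large $L$, a block of $\ell$ steps contributes at least $c_2^{-1}(\ell+1)^4$. So any such segment of $k'$ steps contributes at least $c_2(k'+1)^4$. The first step or block, of length $\ell$, contributes at least $c\chi(w)\ell^4$. Since $\ell(k-\ell+1)\ge k$, we obtain (\ref{complete}). Note also that $\chi\ge\frac12$, and that $\chi(w)\asymp\chi(w')$ when $w\asymp w'$.

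\section{Ejecting states}\label{s6}

\begin{proposition}\label{acip}
If $t$ is $m$-admissible for all $m$, the parameter is chaotic. For the map (\ref{map}), moreover, $\mu\{x>X\}\asymp X^{-1/2}$ as $X\to\infty$.
\end{proposition}

We follow the inducing method of \cite{ALV} and use Rychlik's theorem \cite{Ry} in the following form. Let an interval map $T$ be monotone and $C^1$ on each of countably many intervals, which exhaust its domain up to a countable set. Suppose that $\inf|T'|>1$ and that $1/|T'|$, set equal to zero at the endpoints, has bounded variation. Then $T$ has finitely many ergodic absolutely continuous invariant probabilities, and their densities have bounded variation. The Ces\`aro averages of its transfer operator converge in $L^1$. Consequently, a forward invariant set that is null for all these measures is Lebesgue null.

\begin{proof}
In this proof the constants may depend on $t$. By (\ref{poly}), $p(w)$ is finite for all $w>0$. Let $T(w)=F^{p(w)+1}(w)$. Since $p(w)$ is monotone, the sets $I_p=\{w:p(w)=p\}$ are intervals.

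On $I_0$ the map $T$ has finitely many smooth branches. For $p\ge1$, (\ref{close}) and (\ref{est}) show that $G(F^p(I_p))$ is an interval of length less than one. So $T$ has at most two branches on $I_p$. By Lemma~\ref{shadow} and (\ref{nf}), $|T'(w)|/w$ has uniformly bounded logarithmic variation there. The variation of $1/|T'|$ on $I_p$ is therefore at most $C\sup_{I_p}1/|T'|\le C(p+1)^{-4}$, which is summable. In the coordinate $\int M\,dw$ the variation remains finite, and $|T'|\ge\sigma$ by Lemma~\ref{free} and (\ref{gain}). So Rychlik's theorem applies.

Let $\nu_T$ be one of the ergodic measures, and put
\[
\nu=\sum_{j\ge0}F^j_*\bigl(\nu_T|_{\{p\ge j\}}\bigr).
\]
By (\ref{depth}), the term with index $j\ge1$ has mass at most $Cj^{-16}$. So $\nu$ is a finite, ergodic, absolutely continuous invariant measure of $F$. By (\ref{close}), this term charges $(0,v)$ only if $s_{j-1}\le2v$, which implies $j^{-2}\le Cv$. Hence $\nu(0,v)\le Cv$.

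For the reverse bound, take an open interval $B$ on which the density of $\nu_T$ is bounded below. If every $F^k$ were continuous on $B$, then $\int_B|(F^k)'|\le1$ for all $k$, and $\sum_k k^{-2}|(F^k)'|$ would be finite almost everywhere on $B$. But by (\ref{complete}), almost every point has $|(F^k)'|\ge ck^4$ for infinitely many $k$. So there is a first $k$ for which $G(F^{k-1}(B))$ contains an integer in its interior. Then $F^k(B)$ contains an interval $(0,\eta)$. As $F'$ is bounded, the density of $\nu$ is bounded below on $(0,\eta)$. Thus $\nu(0,v)\asymp v$.

Distinct ergodic probabilities are mutually singular, so all choices of $\nu_T$ give the same $\nu$ up to normalization. The points that are not typical for $\nu$ form a forward $T$-invariant set that is null for every $\nu_T$. This set is therefore Lebesgue null.

The return time of $f$ is bounded. Spreading $\nu$ along the orbits of $f$ and normalizing gives $\mu$, and almost every orbit is typical for it. Since $x\asymp w^{-2}$, we get $\mu\{x>X\}\asymp X^{-1/2}$. In both families, invariance shows that the set within distance $u$ of the turning point has $\mu$-measure $O(u)$. So $\log|f'|$ and $\log|W'|$ are $\mu$-integrable, and the Lyapunov exponent can be computed in the coordinate $w$. It is positive because $T$ is uniformly expanding and has finite mean return time.
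\end{proof}

Thus almost every orbit of (\ref{map}) is unbounded at these parameters. The moment $\int x^a\,d\mu$ with $a>0$ is finite exactly when $a<\frac12$, so even the mean height is infinite.

\section{Scaling in the period-adding cascade}\label{s7}

It remains to measure the parameters that are not admissible. Put $\Omega_{-1}=J$ and
\begin{gather*}
\Omega_m=\Bigl\{t\in J:\ d(\xi_l)\ge\Bigl(2-\frac1{m-l+1}\Bigr)s_l\ \text{ for }0\le l\le m\Bigr\},\\
E_m(v)=\{t\in\Omega_{m-1}:\ d(\xi_m)<v\}.
\end{gather*}
The sets $\Omega_m$ decrease, and the points of $\Omega_m$ are $m$-admissible. The varying factor ensures that a suitable interval around a point of one set lies in the preceding set.

\begin{proposition}\label{density}
If $L$ is large enough, then $|E_m(v)|\le Cv$ for all $m\ge0$, all $v>0$ and all large $n$.
\end{proposition}

\begin{proof}
Let $E'_m(v)$ be the part of $E_m(v)$ where $m=0$ or $\xi_{m-1}\le1-\eta_0$. By (\ref{end}),
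\[
E_m(v)\subset E'_m(v)\cup E'_{m-1}(Cv)\qquad(m\ge1).
\]
It therefore suffices to prove $|E'_m(v)|\le Kv$ for a constant $K\ge2$. This is clear for $m=0$. By induction we may assume
\begin{equation}\label{ind}
|E_i(v)|\le CKv\qquad(i<m,\ v>0).
\end{equation}

\emph{Returns inside a block.} Consider those $t\in E'_m(v)$ for which $m\le i+p(\xi_i)$ for some $i<m$. Put $j=m-i-1<p(\xi_i)$. By (\ref{close}), $v>d(\xi_m)\ge s_j/2$. By (\ref{depth}),
\[
\xi_i\le CL^{-2}s_j(j+1)^{-14}\le CL^{-2}v\,(m-i)^{-14}.
\]
Summing (\ref{ind}) over $i$, we see that these parameters have measure at most $CKv/L^2$.

\emph{The other returns.} For any other $t\in E'_m(v)$ and any $i<m$, the segment from $\xi_i$ to $\xi_m$ has only complete blocks. Hence
\begin{equation}\label{back}
D_m/D_i\ge c\,(m-i)^4\chi(d(\xi_i)).
\end{equation}
If $\xi_i\le1-\eta_0$, this is (\ref{complete}), because $d(\xi_i)\asymp\xi_i$. Otherwise $i\le m-2$, and we apply (\ref{complete}) to $\xi_{i+1}\asymp d(\xi_i)$, using $|F'(\xi_i)|\asymp1$.

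Choose $i<m$ to maximize $N_i=(m-i)^2D_i/d(\xi_i)$. Let
\[
\omega=\{t':|t'-t|<\theta/N_i\},
\]
where $\theta\le\frac16$ is a small constant independent of $L$. Continue each $\xi_l$ to $\omega$ by subtracting the same integers as at $t$. We claim that for $t'\in\omega$,
\begin{gather}
\frac12\le\frac{D_l(t')}{D_l(t)}\le2,\qquad
\frac12\le\frac{|\partial_t\xi_l(t')|}{D_l(t')}\le\frac32\qquad(l\le m),\label{box1}\\
|\xi_l(t')-\xi_l(t)|\le\frac{3\theta\,d(\xi_l(t))}{(m-l)^2}\qquad(l<m).\label{box2}
\end{gather}

For each $l<m$, (\ref{box2}) follows from (\ref{box1}) and $N_l\le N_i$. It shows that the continued $\xi_l$ is the true one and, for $l=0$, that $\omega\subset J$. The bounds (\ref{box1}) are trivial for $l=0$. Suppose that both statements hold for all indices $j<l$. We have $|t'-t|\le\theta/N_j\le C\theta(m-j)^{-2}$. So (\ref{est}) gives
\[
\Bigl|\log\frac{D_l(t')}{D_l(t)}\Bigr|\le C\theta\sum_{j<l}(m-j)^{-2}\le\log2 .
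\]
The chain rule, (\ref{est}) and (\ref{poly}) give, at $t'$,
\[
\Bigl|\frac{\partial_t\xi_l}{(F^l)'(\xi_0)}-1\Bigr|
\le\sum_{j<l}\frac{|\partial_tG(\xi_j)|}{|G'(\xi_j)|D_j}
\le\sum_{j<l}\frac{C\delta}{\xi_jD_j}\le\frac C{L^3}\le\frac12 .
\]
This proves the claim.

For $k\ge2$ we have $(1-\frac1{2k^2})(2-\frac1k)\ge2-\frac1{k-1}$. With $k=m-l$, (\ref{box2}) therefore gives $\omega\subset\Omega_{m-2}\subset\Omega_{i-1}$. Writing $w=d(\xi_i(t))$, we obtain
\begin{equation}\label{parent}
\omega\subset E_i(2w).
\end{equation}

By (\ref{box1}) and (\ref{back}), the continued $\xi_m$ maps $\omega$ monotonically, with bounded distortion, onto an interval of length
\[
R\asymp D_m/N_i\ge c\,w\chi(w)(m-i)^2 .
\]
The points of this interval within $v$ of an integer have measure at most $2v(R+2)$. So the proportion of $\omega$ on which $d(\xi_m)<v$ is at most
\begin{equation}\label{prop}
Cv\Bigl(1+\frac1{w\chi(w)(m-i)^2}\Bigr).
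\end{equation}

We now use an elementary covering fact. If a measurable set occupies a proportion at most $a$ of each interval in a family of open intervals, then it occupies a proportion at most $2a$ of their union. Indeed, every compact subset of the union has a finite subcover in which no point is covered more than twice.

The parameters with $w\chi(w)(m-i)^2\ge\frac12$ therefore have total measure at most $Cv$. All the remaining ones have $w<\sqrt\delta$. Group them according to $i$ and to the power $\bar w$ of $2$ with $\bar w/2<w\le\bar w$. By (\ref{parent}), (\ref{prop}) and (\ref{ind}), one group has measure at most
\[
\frac{Cv\,|E_i(2\bar w)|}{\bar w\chi(\bar w)(m-i)^2}\le\frac{CKv}{\chi(\bar w)(m-i)^2}.
\]
The sum over $\bar w<2\sqrt\delta$ splits into two geometric series:
\[
\sum\frac1{\chi(\bar w)}\le\sum_{\bar w\ge L\delta}\frac{C\delta}{\bar w}
+\sum_{\bar w<L\delta}\frac1L\Bigl(\frac{\bar w}{L\delta}\Bigr)^{1/2}\le\frac CL .
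\]
Summing over $i$ and adding the returns inside a block, we find
\[
|E'_m(v)|\le Cv+CKv/L ,
\]
with $C\ge1$ independent of $K$, $L$, $m$ and $n$. Taking $K=2C$ and $L\ge2C$ closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $L$. If $d(\xi_m)\ge2s_m$ for all $m$, then Proposition~\ref{acip} applies. If the inequality first fails at $m$, then $t\in E_m(2s_m)$. The exceptional part of $J$ thus has measure at most
\[
\sum_{m\ge0}|E_m(2s_m)|\le CL^3\delta\sum_{m\ge0}(m+1)^{-2}=O(\delta).
\]
Conversely, let $0<\xi_0<c\delta$ with $c$ small. By (\ref{est}), $F$ maps $[0,\xi_0]$ into $[\xi_0/2,\xi_0]$ with slope at most $\frac12$ in absolute value. There is then an attracting cycle, so the parameter is not chaotic.

Since $|d\gamma/dt|\asymp\delta$, the non-chaotic parameters in $(\gamma_{n+1},\gamma_n)$ have measure $\asymp\Lambda^{-2n}$. We sum over $n$ and use $\gamma_n-\gamma_*\asymp\Lambda^{-n}$. The same argument applies to $4-r$, with $\Lambda=4$.
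\end{proof}

We can now compare with the estimate of \cite{KBL}. By Section~\ref{s3}, the saddle-node parameters $\hat\gamma_n$ differ from $\gamma_n$ by $O(\Lambda^{-2n})$. Hence
\[
\frac{\hat\gamma_{n-1}-\hat\gamma_n}{\hat\gamma_n-\hat\gamma_{n+1}}\longrightarrow\Lambda=1+\frac{2\alpha\beta}{(\lambda-\beta)^3},
\qquad
\frac{\Delta_n}{\Delta_{n+1}}\longrightarrow\Lambda^2 .
\]
For the values used there, (\ref{const}) gives $\gamma_*\approx0.995435$, $\Lambda\approx1.008637$ and $\Lambda^2\approx1.01735$. Neither limit lies in the range $1.091\pm0.033$.

The probable source of the discrepancy is a long transient. If the small term in $\alpha$ is dropped, the collision condition becomes $\gamma^{n-2}\beta=\lambda$. The ratio of successive spacings is then $1+2/n+O(n^{-2})$, which is about $1.09$ near $n=25$. Geometric scaling can be expected to appear only when $n$ exceeds $1/\log\Lambda\approx116$. This explanation is heuristic, and no proof above depends on it.

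\section{Conclusions}

The period-adding cascade of the singular map ends where the reinjection point $\beta$ becomes a repelling fixed point. Its scaling ratio is the multiplier $\Lambda$ of that point. The ratio is thus not universal, and it does not depend on $\rho$. The $n$th window has width asymptotic to an explicit multiple of $\Lambda^{-2n}$.

All the other windows between it and the next, together with every other kind of non-chaotic behavior, occupy at most a constant multiple of this width. So the non-chaotic fraction of the parameters within $\varepsilon$ of the end of the cascade is of exact order $\varepsilon$, and the same is true of the logistic map near $r=4$. Apart from a fraction of this order, the parameters give ejecting states whose heights have a tail of exponent $\frac12$. We have not determined the prefactor in the $\varepsilon^2$ law.

\end{document}
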